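\documentclass[aps,prl,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\Amp}{\mathcal{A}}
\newcommand{\Rec}{\mathcal{R}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rII}{\mathrm{II}}
\newcommand{\rIII}{\mathrm{III}}
\newcommand{\rIV}{\mathrm{IV}}

\begin{document}

\title{Sum Rules of Charm CP Asymmetries with SU(3)$_F$-Broken Penguin Amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive two sum rules for direct CP violation in $D$ meson decays whose
corrections start at second order in SU(3)$_F$ breaking. Existing SU(3)$_F$
sum rules for these asymmetries fail at first order. Ours eliminate the
penguin amplitudes together with all their first-order corrections, without
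input from factorization or $1/N_c$ counting. The first sum rule expresses
$a_{CP}^{\rm dir}(D^0\to K^+K^-)$ through ten other asymmetries of decays into
two mesons from the set $\pi,K,\eta$. It is the only such relation: none
exists without the $\eta$ modes, and none survives at second order.
CP-averaged data fix its coefficients up to one strong phase, which can be
eliminated with time-dependent asymmetries. The second sum rule connects $D^+$
and $D_s^+$ decays into a neutral vector meson and a charged pion or kaon. It
needs only time-integrated Dalitz analyses, and its coefficients follow from a
single triangle of CP-averaged amplitudes.
\end{abstract}

\maketitle

\section{Introduction}

CP violation in singly Cabibbo-suppressed (SCS) charm decays is now
established \cite{LHCb19}, but its origin is not. The direct asymmetries in
$D^0\to K^+K^-$ and $D^0\to\pi^+\pi^-$ are measured as
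$(7.7\pm5.7)\times10^{-4}$ and $(23.2\pm6.1)\times10^{-4}$ \cite{LHCb22},
while the standard model (SM) predicts opposite signs in the U-spin limit.
This tension \cite{Schacht22} may come from new physics or from large flavor
breaking in the penguin amplitudes. To test the second possibility one needs
relations which remain valid when that breaking is included.

With $\lambda_q=V_{cq}^*V_{uq}$ and $\lambda_{sd}=(\lambda_s-\lambda_d)/2$,
the SCS Hamiltonian $\sum_{q=d,s,b}\lambda_qH_q$ gives
\begin{equation}
\Amp=\lambda_{sd}\,\Amp_{sd}-\frac{\lambda_b}{2}\,\Amp_b .
\end{equation}
Here $\Amp_{sd}$ and $\Amp_b$ are the matrix elements of the U-spin triplet
$H_s-H_d$ and the U-spin singlet $H_s+H_d-2H_b$. We take $\lambda_{sd}$ real
and write $\bar\Amp$ for the CP-conjugate amplitude. To first order in
$\kappa=\im\lambda_b/\lambda_{sd}$, the direct asymmetry
$a=(|\Amp|^2-|\bar\Amp|^2)/(|\Amp|^2+|\bar\Amp|^2)$ and the weak phase
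$\varphi=\arg(\bar\Amp/\Amp)$ obey
\begin{equation}
\varphi+ia=\kappa\,\frac{\Amp_b}{\Amp_{sd}} . \label{eq:z}
\end{equation}
Branching ratios probe only $\Amp_{sd}$. They say nothing about the penguin
($P$) and penguin annihilation ($PA$) topologies in $\Amp_b$.

Many sum rules for CP asymmetries are known in the limit of exact SU(3)$_F$ or
U-spin symmetry \cite{GKN,GLR,Iguro,Geng}. M\"uller, Nierste, and Schacht
\cite{MNS} went beyond this limit with two sum rules whose coefficients depend
on the $\Amp_{sd}$. These include the breaking, of size
$\eps\sim0.2$--$0.3$, in the tree amplitudes. They keep $P$ and $PA$
symmetric, so their error is still $\Ord(\eps)$. The same is true of the
extension to $\eta'$ modes \cite{etap}. Relations with $\Ord(\eps^2)$ errors
are known for amplitudes \cite{GR,Gronau,GGS22} and for rates and decay
parameters \cite{GR,Master,WenWang}. For CP asymmetries they have been regarded
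as impossible \cite{MNS,Iguro}, on the basis of Ref.~\cite{GLR}. That analysis,
however, concerns relations with fixed numerical coefficients.

In this Letter we show that sum rules with $\Ord(\eps^2)$ errors do exist once
the coefficients may depend on the $\Amp_{sd}$, as in Ref.~\cite{MNS}. We
combine two known ideas. First, relations symmetric under $d\leftrightarrow s$
have no first-order corrections \cite{Gronau,GGS22,Master}, a familiar example
being the difference of the two asymmetries quoted above \cite{GS19}. Second,
the CP-violating amplitude can be chosen to be purely $\Delta I=1/2$
\cite{GKZ}, so that it can be reconstructed from the asymmetries of two isospin
partners. This has been done for $D\to\pi\pi$ in Ref.~\cite{GGS23}.

\section{CP Asymmetry Sum Rules}

We neglect isospin breaking and electroweak penguins, and expand in the spurion
$\eps S$ with $S=\mathrm{diag}(0,0,1)$. The decay amplitudes are the
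coefficients of a polynomial in $D=(D^0,D^+,D_s^+)^T$ and
\begin{equation}
M=\begin{pmatrix}\pi^0+\eta&\pi^+&K^+\\ \pi^-&\eta-\pi^0&K^0\\
K^-&\bar K^0&-2\eta\end{pmatrix}. \label{eq:M}
\end{equation}
At order $\eps^n$ we admit every SU(3)$_F$ invariant with at most $n$ factors
of $S$. The $\eta$ is the physical state. Its mixing with the singlet is
included, because it generates terms proportional to
$\eps\,\Tr(SM)=-2\eps\eta$.

Table~\ref{tab:amps} lists the twelve SCS decays. For decay $i$ we write
$t_i=\Amp_{sd}$, $b_i=\Amp_b$, and $q_i=t_i+b_i$. We use the bracket
$[x,y]=\im(x^*y)$, and \eq{eq:z} becomes
\begin{equation}
w_i\equiv\frac{|t_i|^2a_i}{\kappa}=[t_i,q_i]. \label{eq:w}
\end{equation}
We assume generic strong phases. Specifically, in the notation of the table,
$[\alpha,\beta]$, $[\alpha,\rho]$, $[\rho,\sigma]$, and
$[\beta,\rho+3\sigma]$ are nonzero, and the leading $\Ord(\eps)$ term of $t_9$
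is not collinear with $\beta$.

\begin{table*}
\begin{tabular}{rlccccccc}
\hline\hline
$i$ & Decay & $n_i$ & $t_i$ at $\eps=0$ & $P$ & $PA$ & $P_1^{(1)}$ &
$P_2^{(1)}$ & $PA^{(1)}$\\
 & & & & $(M^2D)_u$ & $\frac12D^0\Tr M^2$ & $(M^2SD)_u$ & $(MSMD)_u$ &
$D^0\Tr(SM^2)$\\ \hline
1&$D^0\to\pi^+\pi^-$&1&$-\alpha$&1&1&0&0&0\\
2&$D^0\to\pi^0\pi^0$&2&$\beta$&1&1&0&0&0\\
3&$D^+\to\pi^+\eta$&6&$-\rho-3\sigma$&2&0&0&0&0\\
4&$D^0\to\pi^0\eta$&12&$-2\beta$&2&0&0&0&0\\
5&$D_s^+\to K^0\pi^+$&1&$-\rho$&1&0&1&0&0\\
6&$D_s^+\to K^+\pi^0$&2&$\sigma$&1&0&1&0&0\\
7&$D^+\to\bar K^0K^+$&1&$\rho$&1&0&0&1&0\\
8&$D_s^+\to K^+\eta$&6&$-2\rho-3\sigma$&$-1$&0&$-1$&$-2$&0\\
9&$D^0\to K^0\bar K^0$&1&0&0&1&0&0&1\\
10&$D^0\to\eta\eta$&18&$-3\beta$&1&3&0&0&4\\
11&$D^0\to K^+K^-$&1&$\alpha$&1&1&0&1&1\\
12&$D^+\to\pi^+\pi^0$&2&$\rho+\sigma$&0&0&0&0&0\\
\hline\hline
\end{tabular}
\caption{SCS decays in the normalization of \eq{eq:M}. The decay rate is
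$|\lambda_{sd}t_i|^2/n_i$ times phase space. In terms of the usual tree
topologies, $\alpha=T+E$, $\beta=C-E$, $\rho=T-A$, and $\sigma=C+A$, so that
$\alpha+\beta=\rho+\sigma$. The last five columns give the contributions to
$b_i$ of the penguin topologies and of their first-order corrections, with the
corresponding invariants. The two sum rules of Ref.~\cite{MNS} neglect
$P_2^{(1)}+PA^{(1)}$ and $P_2^{(1)}-P_1^{(1)}$, respectively.
\label{tab:amps}}
\end{table*}

The derivation has three steps. In step~1 we find relations among the $b_i$
which survive at first order. The field $M_{uu}$ is a U-spin singlet, and the
neutral triplet is
\begin{equation}
N=\begin{pmatrix}\nu&K^0\\ \bar K^0&-\nu\end{pmatrix},\qquad
\nu=\frac{3\eta-\pi^0}{2}.
\end{equation}
At fixed $M_{uu}$, the coefficients of $\nu$ and $\nu^2$ in an amplitude $X$
are $[X(\eta)-X(\pi^0)]/2$ and $[X(\pi^0\pi^0)-X(\pi^0\eta)+X(\eta\eta)]/4$.
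Let $\mathsf P=(\pi^+,K^+)^T$ and $\mathsf D=(D^+,D_s^+)^T$. In the U-spin
limit the most general terms in $\Amp_b$ for the final states $NN$ and
$N\mathsf P$ are multiples of
\begin{equation}
D^0\,\Tr N^2\qquad\text{and}\qquad\mathsf P^TN\mathsf D . \label{eq:Ub}
\end{equation}
They imply $b_9=(b_2-b_4+b_{10})/4$ and $b_7=(b_3-b_{12})/2$. For later use,
the CKM-leading amplitude for $N\mathsf P$ is
\begin{equation}
\rho\,\mathsf P^Th^TN\mathsf D+\sigma\,\Tr(h^TN)\,\mathsf P^T\mathsf D .
\label{eq:Ut}
\end{equation}
Here $h=\mathrm{diag}(-1,1)$ for SCS decays. For Cabibbo-favored (CF) and
doubly Cabibbo-suppressed (DCS) decays the only entry is $h_{sd}=1$ and
$h_{ds}=1$, respectively.

Now split $2S=\mathrm{diag}(0,1,1)+\mathrm{diag}(0,-1,1)$. The first part
respects U-spin, and the second is odd under $d\leftrightarrow s$. Hence a
linear U-spin relation and its $d\leftrightarrow s$ image receive opposite
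first-order corrections, and their sum holds up to $\Ord(\eps^2)$. We call this
the mirror rule. The relation for $b_9$ is its own image, while the image of
the relation for $b_7$ is $b_5=-(b_8-b_6)/2$. Defining
\begin{align}
L_1[X]&=X_9-\tfrac14(X_2-X_4+X_{10}),\nonumber\\
L_2[X]&=X_7+X_5+\tfrac12(X_{12}-X_6-X_3+X_8),
\end{align}
we obtain
\begin{equation}
r_k\equiv L_k[b]=\Ord(\eps^2),\qquad k=1,2. \label{eq:r}
\end{equation}
Both $L_k$ indeed annihilate all five penguin columns of
Table~\ref{tab:amps}.

In step~2 we use isospin. The $q_i$ are matrix elements of $2(H_s-H_b)$, which
has $\Delta I=1/2$. There is one reduced amplitude each for $\pi\pi$,
$\pi\eta$, and $K\pi$, and there are two for $K\bar K$. To all orders in
$\eps$,
\begin{gather}
q_1=q_2,\qquad q_3=q_4,\qquad q_5=q_6,\nonumber\\
q_{11}=q_7+q_9,\qquad q_{12}=0. \label{eq:iso}
\end{gather}
The unique complex number $z$ with $[t_i,z]=u$ and $[t_j,z]=v$ is
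\begin{equation}
\Rec_{i,j}(u,v)=\frac{u\,t_j-v\,t_i}{[t_i,t_j]} .
\end{equation}
Six asymmetries therefore determine three complex amplitudes:
\begin{gather}
q_1=\Rec_{1,2}(w_1,w_2),\qquad q_3=\Rec_{3,4}(w_3,w_4),\nonumber\\
q_5=\Rec_{5,6}(w_5,w_6). \label{eq:q135}
\end{gather}

In step~3 we eliminate the remaining amplitudes. Inserting \eq{eq:iso} into
$L_k[q]=L_k[t]+r_k$ gives
\begin{align}
q_9&=Y_9+\tfrac14q_{10}+r_1, & Y_9&=L_1[t]+\tfrac14(q_1-q_3),\nonumber\\
q_7&=Y_7-\tfrac12q_8+r_2, & Y_7&=L_2[t]+\tfrac12(q_3-q_5).\label{eq:Y}
\end{align}
The brackets of these equations with $t_{10}$ and $t_8$ replace the unknown
$q_{10}$ and $q_8$ by the observables $w_{10}$ and $w_8$. We thus define
\begin{align}
\hat q_9&=\Rec_{9,10}\big(w_9,\,[t_{10},Y_9]+\tfrac14w_{10}\big),\nonumber\\
\hat q_7&=\Rec_{7,8}\big(w_7,\,[t_8,Y_7]-\tfrac12w_8\big), \label{eq:qhat}
\end{align}
which contain only $a_1,\dots,a_{10}$, $\kappa$, and the $t_i$. From
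$q_{11}=q_7+q_9$ we find the exact identity
\begin{equation}
q_{11}=\hat q_7+\hat q_9-\frac{[t_8,r_2]}{[t_7,t_8]}\,t_7
-\frac{[t_{10},r_1]}{[t_9,t_{10}]}\,t_9 . \label{eq:exact}
\end{equation}
The last term does not depend on $|t_9|$, so the smallness of $t_9$ does not
enhance it. Equations~(\ref{eq:w}) and (\ref{eq:r}) now give

\noindent\textbf{CP Asymmetry Sum Rule 1:}
\begin{equation}
a(D^0\to K^+K^-)=\kappa\,\im\frac{\hat q_7+\hat q_9}{t_{11}}
+\Ord(\kappa\eps^2). \label{eq:SR1}
\end{equation}
No expansion of the $t_i$ has been made. As a check, the $P_2^{(1)}$ column of
Table~\ref{tab:amps} contributes nothing to $\hat q_9$ and $P_2^{(1)}$ to
$\hat q_7$, which reproduces its entry in row 11. The first sum rule of
Ref.~\cite{MNS} misses this term.

For given $t_i$, sum rule 1 is optimal in three respects.

(a) \emph{It is the only first-order relation besides $a_{12}=0$.} The five
penguin parameters enter only $\Amp_b$, and their columns are linearly
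independent. Equations~(\ref{eq:q135})--(\ref{eq:qhat}) reconstruct any
combination of these columns from its contribution to $a_1,\dots,a_{10}$. The
real-linear map from five complex parameters to ten asymmetries is therefore
injective, and hence onto. So $a_1,\dots,a_{10}$ are unconstrained.

(b) \emph{The $\eta$ modes are indispensable.} The table shows that $q_1$,
$q_5$, $q_7$, and $q_9$ can be chosen freely. The first two make $a_1$, $a_2$,
$a_5$, and $a_6$ arbitrary, and $q_9$ makes $a_9$ arbitrary. Since
$[t_7,t_{11}]\neq0$, $q_7$ then does the same for $a_7$ and $a_{11}$. For the
pion and kaon modes considered in Ref.~\cite{MNS}, no first-order relation
exists.

(c) \emph{Nothing survives at second order.} The penguin invariant
$\Tr(SM)(MSD)_u\propto\eta K^+D_s^+$ changes $a_8$ alone. The coefficient of
$a_8$ in \eq{eq:SR1} is proportional to $[t_{11},t_7]\neq0$, so all eleven
asymmetries become independent.

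A shorter sum rule exists for decays into a neutral vector meson and $\pi^+$ or
$K^+$, because Dalitz plots also reveal relative phases. We treat the vector
mesons as narrow resonances. With
$\omega_8=\omega\sin\theta_V-\phi\cos\theta_V$ and canonically normalized
states, let
\begin{equation}
V_d=\sqrt{\tfrac32}\sin\theta_V\,\omega-\tfrac1{\sqrt2}\rho^0,\qquad
V_s=\sqrt{\tfrac32}\cos\theta_V\,\phi .
\end{equation}
Then $V_d-V_s=d\bar d-s\bar s$ for any $\theta_V$. For ideal mixing
$V_d=d\bar d$ and $V_s=s\bar s$, and we count the small deviation from it as
$\Ord(\eps)$. Consider the four amplitudes
\begin{align}
\Amp_\rI&=\Amp(D^+\to\bar K^{*0}K^+)+\Amp(D^+\to V_s\pi^+),\nonumber\\
\Amp_\rII&=\Amp(D_s^+\to K^{*0}\pi^+)+\Amp(D_s^+\to V_dK^+),\nonumber\\
\Amp_\rIII&=\Amp(D^+\to V_d\pi^+),\nonumber\\
\Amp_\rIV&=\Amp(D_s^+\to V_sK^+).
\end{align}
Each is measured within a single Dalitz plot: $K^+K^-\pi^+$, $K^+\pi^+\pi^-$,
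$\pi^+\pi^+\pi^-$, and $K^+K^+K^-$, respectively. The $\omega$ enters through
$\rho$--$\omega$ interference. We define $t_J$, $b_J$, $a_J$, and $\varphi_J$
for these four amplitudes as before.

The differences $\Amp_\rI-\Amp_\rIII$ and $\Amp_\rII-\Amp_\rIV$ involve only
the U-spin triplet of vector mesons, and they are mirror images of each other.
Equations~(\ref{eq:Ub}) and (\ref{eq:Ut}) apply to this triplet with new
reduced amplitudes. In the U-spin limit they give $b_\rI=b_\rIII$ and
$t_\rI-t_\rIII=2F$, where $F$ is the CKM-free amplitude of
$D^+\to\bar K^{*0}\pi^+$. Under $d\leftrightarrow s$ the $b$ amplitudes are
even, the $t$ amplitudes are odd, and $F$ turns into the amplitude $F'$ of
$D_s^+\to K^{*0}K^+$. The mirror rule yields
\begin{align}
b_\rI+b_\rII&=b_\rIII+b_\rIV+\Ord(\eps^2),\label{eq:Vb}\\
t_\rI-t_\rII&=t_\rIII-t_\rIV+2(F+F')+\Ord(\eps^2).\label{eq:Vt}
\end{align}
With $z_J=\varphi_J+ia_J$, \eq{eq:z} implies
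\begin{align}
2\kappa(b_\rI+b_\rII)={}&(z_\rI-z_\rII)(t_\rI-t_\rII)\nonumber\\
&+(z_\rI+z_\rII)(t_\rI+t_\rII).
\end{align}
Both factors in the second line vanish in the symmetry limit, so this line is
$\Ord(\kappa\eps^2)$. The same holds for III and IV. Equation~(\ref{eq:Vb})
therefore becomes $z_\rIII-z_\rIV=R\,(z_\rI-z_\rII)+\Ord(\kappa\eps^2)$, with
$R=(t_\rI-t_\rII)/(t_\rIII-t_\rIV)$. The imaginary part is

\noindent\textbf{CP Asymmetry Sum Rule 2:}
\begin{align}
a_\rIII-a_\rIV={}&\re R\;(a_\rI-a_\rII)\nonumber\\
&+\im R\;(\varphi_\rI-\varphi_\rII)+\Ord(\kappa\eps^2). \label{eq:SR2}
\end{align}

The new sum rules complement the old ones. A large violation of sum rule 1
could not be blamed on first-order breaking in the penguin amplitudes, whatever
its size. Conversely, an operator such as $(\bar uc)(\bar ss)$ has the flavor
structure of a penguin with one factor of $S$. New physics of this type leaves
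sum rule 1 intact at leading order and must be sought with the relations of
Refs.~\cite{MNS,Iguro}.

\section{SM Prediction of CP Asymmetries}

An $\Ord(\eps^2)$ prediction needs coefficients of the same accuracy. We now
construct them from observables. The effects of neutral meson mixing on direct
asymmetries are understood to be subtracted \cite{GN}.

For sum rule 1 we use the CKM-free CF amplitudes $F_1,\dots,F_5$ of
$D^0\to K^-\pi^+$, $D^0\to\bar K^0\pi^0$, $D^0\to\bar K^0\eta$,
$D^+\to\bar K^0\pi^+$, and $D_s^+\to\bar K^0K^+$, normalized as in \eq{eq:M}.
Replacing $K^-\pi^+$ by $K^+\pi^-$, or $\bar K^0$ by $K^0$, defines the DCS
amplitudes $F_k'$. At $\eps=0$,
\begin{gather}
F_1=F_1'=\alpha,\qquad F_2=F_2'=F_3=F_3'=\beta,\nonumber\\
F_4=F_5'=\rho+\sigma,\qquad F_4'=F_5=\sigma .
\end{gather}
The inputs are all moduli and the phases of $F_k'/F_k$ for $k=1,2,4,5$. The
first of these phases is the measured $\delta_{K\pi}$. The others can be
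obtained from the time evolution of the neutral kaon \cite{PP}.

Three phases are a matter of convention. We may multiply all amplitudes by
$\exp[i(\theta_0+\theta_1m_D+\theta_2m_f)]$. Here $m_D$ is 1 for $D_s^+$ and 0
otherwise, and $m_f$ adds $0$, $1$, or $4/3$ for each final $\pi$, $K$, or
$\eta$. These numbers are the eigenvalues of $D\mapsto SD$ and
$M\mapsto\{S,M\}-\frac23\Tr(SM)$. For $\theta_{1,2}=\Ord(\eps)$ the spurion
expansion therefore keeps its form, and no observable changes. Since $t_{12}$,
$F_4$, and $F_5'$ coincide at $\eps=0$, we can make all three real and
positive.

With $g=F_3-F_2$, the following relations hold up to $\Ord(\eps^2)$:
\begin{subequations}\label{eq:tri}
\begin{align}
t_2-t_1&=t_{12},\label{eq:T1}\\
F_1+F_2&=F_4,\label{eq:T2}\\
t_7-t_6&=F_4-F_4'-F_5+F_1'+F_2'-t_{12},\label{eq:T3}\\
t_3+t_8&=t_6+t_{12}-2(F_4+F_4'+F_5+F_5'),\label{eq:T4}\\
t_4+2t_9&=2t_2-2(F_2+F_2')+g,\label{eq:T5}
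\end{align}
\end{subequations}
and
\begin{align}
t_{11}&=t_1+F_1+F_1',\qquad F_3'=F_2'+g,\nonumber\\
t_5&=t_7-F_4+F_4'+F_5-F_5',\nonumber\\
t_{10}&=t_2-2(F_2+F_2')+2t_9-3g. \label{eq:rest}
\end{align}
Equation~(\ref{eq:T4}) is the mirror rule applied to
$(t_3-t_{12})/2=-F_4-F_4'$, which follows from \eq{eq:Ut}. The others are
combinations of the $D\to PP$ amplitude sum rules (iii)--(vii) and (ix)--(xii)
of Ref.~\cite{GR}, in our normalization.

Suppose for the moment that $\chi=\arg(F_3/F_2)=\Ord(\eps)$ is given, so that
$g$ is known. Read in order, each line of \eq{eq:tri} is a triangle with a
known base and two measured side lengths. It fixes the two amplitudes on its
left-hand side up to a reflection. By our assumption on the strong phases no
triangle is flat, so the errors remain $\Ord(\eps^2)$. This includes the thin
triangle (\ref{eq:T5}). If $Z$ is its base, the component of $2t_9$ along $Z$
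is $(|Z|^2+4|t_9|^2-|t_4|^2)/(2|Z|)$, and the perpendicular component is
nonzero at $\Ord(\eps)$. Equation~(\ref{eq:rest}) supplies the remaining
amplitudes.

One refinement is needed. Since $t_9=\Ord(\eps)$, its phase $\delta_9$ still
has an $\Ord(\eps)$ error. We remove it with a U-spin relation of higher order,
of the kind classified in Ref.~\cite{GGS22}. Regard $h$, $N$, and the triplet
part of the spurion as vectors $\vec h$, $\vec N$, and $\vec e$. The only
invariants for $D^0\to NN$ with at most two spurions are
\begin{equation}
(\vec h\cdot\vec e)\vec N^2,\quad(\vec h\cdot\vec N)(\vec e\cdot\vec N),\quad
(\vec e\cdot\vec N)\,\vec h\cdot(\vec e\times\vec N).
\end{equation}
The first contributes neither to $L_1[t]$ nor to CF and DCS decays. The second
is proportional to $\nu\bar K^0$, $\nu K^0$, and $-2\nu^2$ for CF, DCS, and SCS
decays. The third vanishes for SCS decays and cancels between CF and DCS
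decays. Hence
\begin{align}
t_9={}&\tfrac14(t_2-t_4+t_{10})\nonumber\\
&+\tfrac12(F_3-F_2+F_3'-F_2')+\Ord(\eps^3). \label{eq:third}
\end{align}
All amplitudes on the right are collinear with $t_2$ at $\eps=0$. Project
\eq{eq:third} onto the direction of $t_2$. Each term on the right becomes, up
to a sign, a measured modulus times the cosine of an $\Ord(\eps)$ angle. This
angle is known up to $\Ord(\eps^2)$, so the cosine is known up to
$\Ord(\eps^3)$. We obtain $|t_9|\cos(\delta_9-\arg t_2)$ up to $\Ord(\eps^3)$,
and thus $\delta_9$ up to $\Ord(\eps^2)$.

All coefficients of sum rule 1 are now known functions of $\chi$, up to
discrete ambiguities. The CP-averaged inputs do not fix $\chi$ at first order.
Indeed, the invariant $D^0\,\Tr(SM)\Tr(h^TN)$ with a coefficient
$\propto i\chi\beta$ changes only the phases of $F_3$, $F_3'$, $t_4$, and
$t_{10}$, and leaves $F_3'/F_3$ unchanged. With time-integrated data alone, sum
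rule 1 therefore measures $\chi$ and is not yet an $\Ord(\eps^2)$ test.

The real part of \eq{eq:exact} closes this gap:
\begin{equation}
\varphi_{11}-\varphi_1=\kappa\,\re\left(\frac{\hat q_7+\hat q_9}{t_{11}}
-\frac{q_1}{t_1}\right)+\Ord(\kappa\eps^2). \label{eq:SR1b}
\end{equation}
The left side is observable. The slopes $\Delta Y$ of the time-dependent
asymmetries in $D^0\to K^+K^-$ and $D^0\to\pi^+\pi^-$ satisfy
\cite{KS,LHCb21}
\begin{equation}
\Delta Y_{11}-\Delta Y_1=x_D(\varphi_{11}-\varphi_1)+y_D(a_{11}-a_1),
\end{equation}
where $x_D$ and $y_D$ are the mixing parameters. Equations~(\ref{eq:SR1}) and
(\ref{eq:SR1b}) are two conditions on the single unknown $\chi$. For each
discrete solution, they confine the point $(a_{11},\varphi_{11}-\varphi_1)$ to
within $\Ord(\kappa\eps^2)$ of a curve computed from the other data. Testing
this requires $\Delta Y$ at the level of $10^{-6}$, far beyond present
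sensitivity.

Sum rule 2 has no such undetermined phase. The amplitudes $t_\rI$ and
$-t_\rII$ have a relative phase of $\Ord(\eps)$, so
$|t_\rI-t_\rII|=|t_\rI|+|t_\rII|+\Ord(\eps^2)$. The same applies to the other
two sides of the triangle in \eq{eq:Vt}. Its side lengths are thus
\begin{gather}
s_1=|t_\rI|+|t_\rII|,\qquad s_2=|t_\rIII|+|t_\rIV|,\nonumber\\
s_3=2\,(|F|+|F'|),
\end{gather}
and up to $\Ord(\eps^2)$
\begin{equation}
|R|=\frac{s_1}{s_2},\qquad \re R=\frac{s_1^2+s_2^2-s_3^2}{2s_2^2}.
\end{equation}
Unless the triangle is flat, this fixes $R$ to the same accuracy, up to the
sign of $\im R$.

It remains to find $\varphi_\rI-\varphi_\rII$. A set of Dalitz plots linked by
common resonances measures all ratios of its amplitudes $\Amp$, and likewise
for $\bar\Amp$. It gives each $a$, each $t$ up to a common phase, and each
$\varphi$ up to a common constant. Denote the measured phases by
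$\tilde\varphi$. By \eq{eq:z}, the measured quantities
$p=(\tilde\varphi+ia)\,t$ obey
\begin{equation}
\kappa q=p+\xi\,t ,\qquad \varphi=\tilde\varphi+\xi-\kappa, \label{eq:xi}
\end{equation}
with one real unknown $\xi$ per set. Isospin determines $\xi$ to all orders in
$\eps$. We normalize the $\pi^0$ as in \eq{eq:M}.

For $D_s^+$ we take the set $K^+\pi^+\pi^-$, $K_S\pi^+\pi^0$. The relation
$q(K^{*0}\pi^+)=q(K^{*+}\pi^0)$ \cite{GKZ} gives
\begin{equation}
\xi_s=-\frac{p(K^{*0}\pi^+)-p(K^{*+}\pi^0)}
{t(K^{*0}\pi^+)-t(K^{*+}\pi^0)} . \label{eq:xis}
\end{equation}
For $D^+$ we take $K^+K^-\pi^+$, $K_SK^+\pi^0$, together with the $D^0$ set
$K^+K^-\pi^0$, $K_SK^\mp\pi^\pm$. For $X=t,p,q$ define
\begin{equation}
\vec X_+=\begin{pmatrix}X(\bar K^{*0}K^+)\\X(K^{*+}\bar K^0)\\
X(\phi\pi^+)\end{pmatrix},
\end{equation}
\begin{equation}
\vec X_0=\begin{pmatrix}X(K^{*-}K^+)-X(\bar K^{*0}K^0)\\
X(K^{*+}K^-)-X(K^{*0}\bar K^0)\\X(\phi\pi^0)\end{pmatrix}.
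\end{equation}
As in \eq{eq:iso}, isospin requires $\vec q_+=\vec q_0$. By \eq{eq:xi},
$\vec p_++\xi_+\vec t_+$ then lies in the plane spanned by $\vec t_0$ and
$\vec p_0$, so that
\begin{equation}
\xi_+=-\frac{\det(\vec t_0,\vec p_0,\vec p_+)}
{\det(\vec t_0,\vec p_0,\vec t_+)} . \label{eq:xip}
\end{equation}
The unknown overall phases of the sets cancel in Eqs.~(\ref{eq:xis}) and
(\ref{eq:xip}). The denominators are a $\Delta I=3/2$ tree amplitude and
$\kappa\det(\vec t_0,\vec q_0,\vec t_+)$, both generically nonzero. Finally,
\begin{equation}
\varphi_\rI-\varphi_\rII=\tilde\varphi_\rI-\tilde\varphi_\rII+\xi_+-\xi_s .
\end{equation}
Neither $a_\rIII$ nor $a_\rIV$ has been used. Sum rule 2 thus predicts their
difference from time-integrated measurements alone, up to a twofold ambiguity.

\section{Conclusions}

We have found two sum rules for charm CP asymmetries which hold through first
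order in SU(3)$_F$ breaking in all amplitudes, including $P$ and $PA$. This
lowers the error from $\Ord(\eps)$ in Ref.~\cite{MNS} and later work to
$\Ord(\eps^2)$. For decays into two octet pseudoscalars our relation is unique
and cannot be extended to the next order. To become a test at this accuracy, it
needs one input beyond time-integrated data. The relation for vector mesons
needs no such input, but relies on the quasi-two-body description of Dalitz
plots.

Both sum rules involve more decay modes than their predecessors and require
better data than exist today, and we have not attempted a fit. Nearly flat
triangles or small denominators would enlarge the second-order corrections, but
CP-averaged and Dalitz data will show whether this happens. With such data, an
SM explanation of the observed asymmetries through large linear SU(3)$_F$
breaking in the penguin amplitudes can be tested.

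\end{document}
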